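\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Draw}{\textnormal{\textsc{Draw}}}
\newcommand{\Glue}{\textnormal{\textsc{Glue}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\title{Sampling Small Connected Subgraphs:\\
The Optimal Trade-off Between Preprocessing and Sampling Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of drawing uniformly random connected induced $k$-vertex subgraphs, or graphlets, from an $n$-vertex graph. The best known exact sampler, due to Bressan, reads the whole graph and then spends $k^{O(k)}\log n$ time per sample. Bressan asked whether reading the whole graph is necessary. We show that it is not, and we determine how preprocessing can be traded for sampling time. We give:
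(i) an exact sampler with deterministic $O(kn)$ preprocessing and $2^{O(k)}k^k$ time per sample;
(ii) for every $k\le P\le 4^k$, a sampler with $O(Pn\log n)$ preprocessing that, with high probability, is exact and takes $2^{O(k)}(k/\log P)^k$ time per sample, which is single-exponential for $P=2^{\Omega(k)}$;
and (iii) unconditional lower bounds showing that both sampling times are optimal up to $2^{O(k)}$ factors.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, and let $k\ge3$. A \emph{graphlet} is a set of $k$ vertices that induces a connected subgraph. The frequencies of the different shapes among the graphlets are a widely used summary of a network, and they are usually estimated by sampling. A sampler is \emph{uniform}, or \emph{exact}, if it returns all graphlets with the same probability. It is \emph{$\eps$-uniform} if its output is within total variation distance $\eps$ of uniform. Since many samples are needed, one looks for \emph{two-phase} algorithms, which preprocess $G$ once and then produce each sample quickly.

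The best bounds for both problems are those of Bressan~\cite{B23}. His exact sampler, \textsc{Ugs}, has preprocessing time $O(nk^2\log k+m)$ and takes $k^{O(k)}\log\Delta$ expected time per sample. His $\eps$-uniform sampler, \textsc{Apx-Ugs}, has preprocessing time $O(\eps^{-2/(k-1)}k^6\,n\log n)$, which is sublinear on dense graphs, but its bound per sample is $k^{O(k)}\eps^{-8-4/(k-1)}\log\frac1\eps$. Both rest on a \emph{degree-dominating order}, obtained by repeatedly deleting a vertex of largest degree. Later work has concentrated on computing this order in the streaming model~\cite{BBCKS24,BCKS26}.

This leaves three questions. Does exact sampling require $\Omega(n+m)$ time, as asked in the conclusions of~\cite{B23}? Can the factor $k^{O(k)}$ be reduced to $2^{O(k)}$? And how small can the sampling time be for a given amount of preprocessing? We answer all three.

\section{Results}
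Our results hold in the query model used in~\cite{B23}, see Section~\ref{sec:prelim}. All constants hidden in the statements are absolute.

\subsection{Uniform graphlet sampling}
The first result answers the open question of~\cite{B23} in the negative.

\begin{theorem}\label{thm:deg}
There is a two-phase algorithm such that:
\begin{enumerate}[nosep]
\item preprocessing is deterministic, and takes time $O(\min\{kn,\,n+m\})$ and space $O(n)$;
\item the samples are independent and uniform, and each takes $\poly(k)\,(4k)^k$ expected time.
\end{enumerate}
\end{theorem}

This already improves both phases of both \textsc{Ugs} and \textsc{Apx-Ugs}. The proof is short. No degree-dominating order is needed, because rejection sampling only has to be efficient on average over the starting vertex, and for that the degrees in $G$ are enough. Our main result goes below $k^k$.

\begin{theorem}\label{thm:main}
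For every $k\le P\le4^k$ there is a two-phase algorithm such that:
\begin{enumerate}[nosep]
\item preprocessing takes time $O(P\,n\log n)$ and space $O(n)$;
\item with high probability over the preprocessing, the samples are independent and exactly uniform, and each takes $2^{O(k)}(k/\log P)^k$ expected time.
\end{enumerate}
\end{theorem}

For example, after $O(1.01^k\,n\log n)$ preprocessing, a uniform graphlet costs $2^{O(k)}$. To our knowledge, single-exponential sampling time was not known even with $2^{O(k)}(n+m)$ preprocessing. The algorithm replaces the degree of a vertex by a \emph{level}, which measures how many connected sets of size $O(\log P)$ surround it. Graphlets are built recursively from two parts of comparable size. The levels tell us how far the success probability of the small recursive calls can be amplified without creating bias.

\subsection{Epsilon-uniform graphlet sampling}
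If some bias is tolerated, the factor $\log n$ becomes $\log\frac1\eps$, and the sampling time does not depend on $\eps$.

\begin{theorem}\label{thm:eps}
For every $k^2\le P\le4^k$ and $0<\eps\le\frac12$ there is a two-phase algorithm such that:
\begin{enumerate}[nosep]
\item preprocessing takes time $O(P\,n\log\frac1\eps)$ and space $O(n)$;
\item with probability at least $1-\eps$ over the preprocessing, the samples are independent and $\eps$-uniform, and each takes $2^{O(k)}(k/\log P)^k$ expected time.
\end{enumerate}
\end{theorem}

\subsection{Lower bounds}
One would like to have $\poly(k)\,n\log n$ preprocessing and $2^{O(k)}$ time per exact sample together. We show that this is impossible, and that the trade-off above is the right one.

Call the memory state left by the preprocessing \emph{good} for $G$ if the sampling phase, started from that state, returns an $\eps$-uniform graphlet in expected time at most $T$. A \emph{$(Q,T,\eps)$-sampler} is an algorithm whose preprocessing, on every $n$-vertex graph that has a graphlet, makes at most $Q$ queries and leaves a good state with probability at least $\frac23$. Its computation is otherwise unrestricted.

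\begin{theorem}\label{thm:lb}
Let $0\le\eps\le10^{-3}$. Every $(Q,T,\eps)$-sampler satisfies the following.
\begin{enumerate}[itemsep=1pt]
\item If $k\ge4$ and $n\ge10k$, then $Q+T=\Omega(kn)$.
\item Fix $k$ and $P\ge k$. If $n$ is large enough and $Q\le P\,n\log\min\{n,\frac1\eps\}$, then $T\ge2^{-O(k)}(k/\log P)^k$.
\item Fix $k$ and let $\eps=0$. Suppose that $Q=o(n\sqrt{\log n})$, or that $Q=o(n^2)$ and the state is good with probability $1$. Then $T\ge2^{-O(k)}k^k$ for all large $n$.
\end{enumerate}
\end{theorem}

Part 1 improves the $\Omega(n/k)$ bound of~\cite{B23}, and shows that the preprocessing time of Theorem~\ref{thm:deg} is optimal. Part 2 matches Theorems~\ref{thm:main} and~\ref{thm:eps}: for $k^2\le P\le 4^k$ and $0\le\eps\le10^{-3}$,
\[
\text{with preprocessing }\Theta\bigl(Pn\log\min\{n,\tfrac1\eps\}\bigr),\text{ the optimal time per sample is }2^{\pm O(k)}\Bigl(\frac{k}{\log P}\Bigr)^k .
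\]
Part 3 shows that the factor $k^k$ in Theorem~\ref{thm:deg} cannot be avoided with $f(k)\,n$ preprocessing, for any function $f$. It also shows that the failure probability in Theorem~\ref{thm:main} cannot be removed.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Upper bounds. A star marks guarantees that are conditional on a randomized preprocessing.}
\begin{tabular}{llll}\toprule
& preprocessing time & time per sample & output\\\midrule
\textsc{Ugs}~\cite{B23} & $O(nk^2\log k+m)$ & $k^{O(k)}\log\Delta$ & uniform\\
Theorem~\ref{thm:deg} & $O(\min\{kn,n+m\})$ & $2^{O(k)}k^k$ & uniform\\
Theorem~\ref{thm:main} & $O(Pn\log n)$ & $2^{O(k)}(k/\log P)^k$ & uniform$^*$\\
\textsc{Apx-Ugs}~\cite{B23} & $O(\eps^{-2/(k-1)}k^6n\log n)$ & $k^{O(k)}\eps^{-8-4/(k-1)}\log\frac1\eps$ & $\eps$-uniform$^*$\\
Theorem~\ref{thm:eps} & $O(Pn\log\frac1\eps)$ & $2^{O(k)}(k/\log P)^k$ & $\eps$-uniform$^*$\\\bottomrule
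\end{tabular}
\end{table}

\subsection{Streaming and counting}
Two by-products are proved in Appendix~\ref{apx:cor}.

\begin{corollary}\label{cor:stream}
If $G$ is given as a stream of edges, the preprocessing of Theorem~\ref{thm:deg} takes one pass and $O(n)$ words. With $k$ more passes and $M\ge k^2$ more words one obtains $M k^{-O(k)}$ independent uniform graphlets in expectation.
\end{corollary}

Previously, the preprocessing took $O(\log n)$ passes with $O(n\log n)$ words~\cite{BBCKS24}, or $O(1/c)$ passes with $\tilde O(n^{1+c})$ words~\cite{BCKS26}. The case of $O(1)$ passes and $O(n)$ words was left open in~\cite{BCKS26}.

\begin{corollary}\label{cor:count}
With high probability, the number of graphlets can be estimated within a factor $1\pm\eps$ in expected time $2^{O(k)}(n+\eps^{-2})\log n$.
\end{corollary}

\section{Related work}
Before~\cite{B23}, graphlets were sampled by random walks or by color coding~\cite{BCKLP17}. The cost of a random walk depends on the mixing time and the degrees of $G$; it is analysed in~\cite{B23}, and we do not study it here. Color coding samples trees and then corrects for the number of spanning trees of the graphlet found, which can be $k^{k-2}$. Jerrum and Meeks~\cite{JM15} gave a fixed-parameter approximation scheme for counting graphlets. Blanca, Cannon and Perkins~\cite{BCP22} sample connected sets $S$ of all sizes, with weight $\lambda^{|S|}$, in graphs of bounded degree. Sublinear algorithms for sampling copies of one fixed pattern~\cite{FGP20,ELRR25} solve a different problem, and their cost depends on the number of copies.

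We use several known ideas. Assigning each graphlet to one of its vertices and equalizing probabilities by rejection is the framework of~\cite{B23}, which also bounds the number of graphlets from below by counting stars. Ordering vertices by degree is classical in subgraph counting~\cite{CN85,ERS}, and padding adjacency lists to a common length is used for edge sampling in~\cite{ER18}. Balanced recursion with rejection at each level appears in the sampler for context-free languages of Gore et al.~\cite{GJKSM97}. Its exponential overheads combine geometrically, as in divide-and-color~\cite{KMRR06}. Bernoulli factories were used for exact edge sampling by Eden, Narayanan and T\v{e}tek~\cite{ENT23}; we use the factory of Huber~\cite{H16}. Our hard instances are voltage lifts~\cite{GT87}.

\section{Preliminaries and notation}\label{sec:prelim}
We let $V=[n]=\{1,\dots,n\}$ and write $d_u$ for the degree of $u$. Logarithms are in base $2$. In constant time we can ask for $d_u$, for the $i$-th neighbor of $u$, and whether two vertices are adjacent~\cite{KKR04}. As in~\cite{B23}, arithmetic operations, uniform integers and coins of given bias have unit cost. A distribution over $V$ can then be sampled in time $O(1)$ after $O(n)$ preparation~\cite{V91}. ``With high probability'' means with probability $1-n^{-a}$, for any constant $a$ chosen in advance.

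Throughout, $s=k-1$ and $N$ is the number of graphlets. A \emph{$j$-piece at $u$} is a set of $j+1$ vertices that contains $u$ and induces a connected subgraph. We let $N_j(u)$ be the number of $j$-pieces at $u$, so that $\sum_uN_s(u)=kN$.

All our algorithms first discard the components with fewer than $k$ vertices. These consist of vertices of degree less than $k$, so they can be found by a graph search that scans only the adjacency lists of such vertices. This takes time $O(\min\{kn,n+m\})$. If nothing is left, there is no graphlet. Hence, outside Section~\ref{sec:lb}, we assume that \emph{every component has at least $k$ vertices}. In particular, for $j\le s$, every $j$-piece is contained in a graphlet.

A randomized procedure has \emph{rate $\lambda$} on a family $\mathcal F$ if it returns each member of $\mathcal F$ with probability exactly $\lambda$, and otherwise \emph{fails}. Repeating it until it succeeds yields a uniform member of $\mathcal F$.

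\section{Uniform graphlet sampling}
\subsection{A first step: proof of Theorem~\ref{thm:deg}}
The preprocessing computes $Z=\sum_vd_v^s$ and prepares the distribution $d_v^s/Z$. The sampling phase repeats Algorithm~\ref{alg:deg} until it succeeds.

\begin{algorithm}[h]
\caption{One trial of the degree-based sampler}\label{alg:deg}
\begin{algorithmic}[1]
\State draw $v$ with probability $d_v^s/Z$, and start a walk at $v$
\For{$2s$ steps}
\State toss a fair coin
\State on heads, draw $i\in[d_v]$ uniformly and go to the $i$-th neighbor of the current vertex; fail if it does not exist or was visited before
\State on tails, go back to the vertex from which the current one was first reached; fail if at $v$
\EndFor
\State let $S$ be the set of visited vertices
\State fail unless $|S|=k$ and $v$ maximizes $(d_u,u)$ lexicographically over $u\in S$
\State fail unless the walk is the depth-first traversal of $G[S]$ from $v$ that prefers smaller labels
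\State \Return $S$
\end{algorithmic}
\end{algorithm}

Fix a graphlet $S$. Only one start $v$ and one walk lead to the output $S$. That walk is possible, because all degrees in $S$ are at most $d_v$, and it makes $s$ forward moves. So $S$ is returned with probability
\[
\frac{d_v^s}{Z}\cdot4^{-s}\,d_v^{-s}=\frac{1}{4^sZ},
\]
which does not depend on $S$. Next, $N_s(v)\ge(d_v/s)^s$ for every $v$. Indeed, if $d_v\ge s$ there are $\binom{d_v}{s}$ stars centered at $v$, and otherwise we use $N_s(v)\ge1$. Hence $Z\le s^skN$, and the expected number of trials is $4^sZ/N\le k(4s)^s$. Each trial takes $\poly(k)$ time. This proves Theorem~\ref{thm:deg}.

Degrees alone cannot do much better. Let $d\gg k$. A vertex lies in $2^{\pm O(k)}(d/k)^s$ graphlets in a union of copies of $K_{d+1}$, but in $2^{\pm O(k)}d^s$ graphlets in a $d$-regular graph of large girth. To gain the missing factor we must tell such neighborhoods apart.

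\subsection{Levels and the recursive sampler}
Fix an integer $\ell\in[s]$, which will be $\Theta(\log P)$. A vertex in a large clique of order $x$ has about $x^j/j!$ pieces of each size $j$. Informally, the level of $u$ is the order of the smallest clique that dominates the surroundings of $u$ for all $j\le\ell$.

\begin{definition}
A \emph{scale} is a power of two. A \emph{level function} $h$ assigns to each $u\in V$ a scale with $2d_u\le h(u)\le2\cdot4^\ell d_u$. For a scale $x$, let $G_x$ be the subgraph induced by $\{u:h(u)\le x\}$, and let $N_j(u,x)$ be the number of $j$-pieces at $u$ in $G_x$. We say that $h$ is:
\begin{itemize}[nosep]
\item \emph{$j$-valid} if $N_i(u,x)\le\frac12\,x^i/i!$ for all $u$, all scales $x\ge h(u)$, and all $i\in[j]$;
\item \emph{tight} if $h(u)\le32\max_{j\in[\ell]}jN_j(u)^{1/j}$ for all $u$.
\end{itemize}
\end{definition}

Validity will make the sampler exact, and tightness will make it fast. We need two tools.

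\begin{lemma}\label{lem:amp}
Suppose a procedure has rate $\lambda$ on $\mathcal F$, and let $C\ge4$ satisfy $C\lambda|\mathcal F|\le\frac12$. Without knowing $|\mathcal F|$, we can \emph{amplify} it to rate $C\lambda$, using in expectation at most $20C$ calls and $O(C)$ further operations.
\end{lemma}
\begin{proof}
Given $C>1$, $\delta>0$ and a coin of unknown bias $p\in[0,(1-\delta)/C]$, Huber's algorithm~\cite[Theorem 1]{H16} outputs a bit of bias exactly $Cp$ using at most $9.5\,C/\delta$ tosses in expectation. We take $\delta=\frac12$, for which its remaining work is $O(C)$ in expectation. As the coin we use the success of the procedure, so $p=\lambda|\mathcal F|$. If the bit is $0$, we fail. If it is $1$, we make fresh calls until one succeeds, and return its output. Each member of $\mathcal F$ is returned with probability $Cp/|\mathcal F|=C\lambda$. The last step makes $Cp\cdot\frac1p=C$ calls in expectation, and none if $p=0$.
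\end{proof}

Call a pair $(a,b)$ \emph{balanced for $j$} if $a+b=j$ and $a,b\ge j/3$.

\begin{lemma}\label{lem:split}
Let $S$ be a $j$-piece at $u$, with $j\ge2$. In time $\poly(j)$ we can deterministically write $S=A\cup B$ with $A\cap B=\{w\}$, where $A$ is an $a$-piece at $u$, $B$ is a $b$-piece at $w$, and $(a,b)$ is balanced for $j$.
\end{lemma}
\begin{proof}
Take a spanning tree of $G[S]$ and a centroid $w$ of it. Deleting $w$ leaves subtrees of total order $j$, each of order at most $\lfloor(j+1)/2\rfloor\le2j/3$. If one has order at least $j/3$, select it. Otherwise select subtrees until their total order first reaches $j/3$. In both cases the selected order is in $[j/3,2j/3]$. Add $w$ to the selected and to the unselected vertices, and let $A$ be a side that contains $u$.
\end{proof}

We break all ties by labels, so that $(A,B)$ depends only on $S$ and $u$, and call it the \emph{canonical split}. Now let $r_1=1$, and for $j\ge2$ define
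\[
g_j=\frac1{j^2}\min_{(a,b)\text{ balanced for }j}r_ar_b,
\qquad
r_j=\begin{cases}j!&j\le\ell,\\ g_j&j>\ell,\end{cases}
\qquad
C_j=j^2\binom{j}{\lfloor j/2\rfloor}.
\]
Note that $4\le C_j\le j^22^j$, and that $r_j=C_jg_j$ for $2\le j\le\ell$. Algorithm~\ref{alg:draw} gives our two mutually recursive routines.

\begin{algorithm}[h]
\caption{Drawing a $j$-piece at $u$ in $G_x$}\label{alg:draw}
\begin{algorithmic}[1]
\Function{Draw}{$u,j,x$}
\If{$j=1$}
\State draw $i\in[x]$ uniformly
\State \Return $\{u,w\}$ if $u$ has an $i$-th neighbor $w$ and $h(w)\le x$; otherwise fail
\ElsIf{$j\le\ell$}
\State run $\Glue(u,j,x)$ amplified by the factor $C_j$ \Comment{Lemma~\ref{lem:amp}}
\Else
\State run $\Glue(u,j,x)$
\EndIf
\EndFunction
\Function{Glue}{$u,j,x$}
\State draw $a,i\in[j]$ independently and uniformly, and let $b=j-a$
\State fail unless $(a,b)$ is balanced for $j$ and $i\le a+1$
\State $A=\Draw(u,a,x)$, and $w=$ the $i$-th smallest vertex of $A$ \Comment{fail if the call fails}
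\State $B=\Draw(w,b,x)$ \Comment{fail if the call fails}
\State fail unless $A\cap B=\{w\}$ and $(A,B)$ is the canonical split of $A\cup B$ at $u$
\State \Return $A\cup B$ with probability $j^2g_j/(r_ar_b)$; otherwise fail
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:draw}
Let $x\ge h(u)$ be a scale, and let $\mathcal F$ be the family of $j$-pieces at $u$ in $G_x$.
\begin{enumerate}[nosep]
\item If $j\ge2$ and $h$ is $\min\{j-1,\ell\}$-valid, then $\Glue(u,j,x)$ has rate $g_j/x^j$ on $\mathcal F$.
\item If $h$ is $\min\{j,\ell\}$-valid, then $\Draw(u,j,x)$ has rate $r_j/x^j$ on $\mathcal F$.
\end{enumerate}
In both cases the expected running time is $2^{O(j)}$.
\end{lemma}
\begin{proof}
\emph{Rates.} We use induction on $j$. The case $j=1$ holds because $x\ge d_u$. Let $j\ge2$. Clearly \Glue\ returns only members of $\mathcal F$. It returns a given $S\in\mathcal F$ exactly when it generates the canonical split of $S$ and then accepts. The split determines $a$ and $i$, and $i\le a+1\le j$. By induction, the probability is
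\[
\frac1{j^2}\cdot\frac{r_a}{x^a}\cdot\frac{r_b}{x^b}\cdot\frac{j^2g_j}{r_ar_b}=\frac{g_j}{x^j}.
\]
This proves the first claim, and the second for $j>\ell$. For $j\le\ell$, validity gives $C_jg_jx^{-j}|\mathcal F|=j!\,x^{-j}N_j(u,x)\le\frac12$, so Lemma~\ref{lem:amp} applies.

\emph{Running time.} Let $t_j$ be the largest expected time of such a call of size at most $j$. One call to \Glue\ costs at most $2t_{\lfloor2j/3\rfloor}+\poly(j)$. By Wald's identity, amplification multiplies this by $O(C_j)$. Hence $t_j\le2^{cj}\,t_{\lfloor2j/3\rfloor}$ for a constant $c$, which gives $t_j\le2^{3cj}t_1$.
\end{proof}

\subsection{The preprocessing phase}\label{sec:pre}
By Lemma~\ref{lem:draw}, \Glue\ works at size $j$ as soon as $h$ is $(j-1)$-valid. We can therefore use it to find the vertices that violate $j$-validity, and raise their levels.

Let $2\le j\le\ell$, let $h$ be $(j-1)$-valid, let $x\ge h(u)$, and put $y=j!\,x^{-j}N_j(u,x)$. Then $\Glue(u,j,x)$ succeeds with probability $y/C_j$. An \emph{experiment} makes $4C_j$ such calls, and is \emph{positive} if one of them succeeds. If its time exceeds ten times the bound that Lemma~\ref{lem:draw} gives on its expectation, it is stopped and counted as negative. An experiment is positive with probability at least $1-e^{-2}-\frac1{10}>\frac34$ if $y>\frac12$, and at most $4y\le\frac14$ if $y\le\frac1{16}$.

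The \emph{test} of $(u,j,x)$ runs an odd number $K$ of experiments. It answers \emph{heavy} if most are positive, and \emph{light} otherwise. The answer is \emph{wrong} if it is light while $y>\frac12$, or heavy while $y\le\frac1{16}$. By Hoeffding's inequality,
\begin{equation}\label{eq:test}
\Pr(\text{the answer is wrong})\le e^{-K/8}.
\end{equation}

\begin{algorithm}[h]
\caption{Computing the levels}\label{alg:levels}
\begin{algorithmic}[1]
\State for each $u$, let $h_1(u)$ be the smallest scale that is at least $2d_u$
\For{$j=2,\dots,\ell$}
\For{each $u\in V$}
\State using the levels $h_{j-1}$, test $(u,j,x)$ for each scale $x$ with $h_{j-1}(u)\le x\le4^\ell d_u$
\State $h_j(u)=2x$ for the largest $x$ found heavy, or $h_j(u)=h_{j-1}(u)$ if there is none
\EndFor
\EndFor
\State \Return $h=h_\ell$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:levels}
Algorithm~\ref{alg:levels} always returns a level function, in time $2^{O(\ell)}Kn$ and space $O(n)$. If no answer is wrong in rounds $2,\dots,j$, then $h_j$ is $j$-valid and tight.
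\end{lemma}
\begin{proof}
In each round at most $2\ell$ scales are tested per vertex, every experiment is stopped after $2^{O(\ell)}$ steps, and only two arrays of levels are kept. Levels never decrease and never exceed $2\cdot4^\ell d_u$. This gives the first claim.

For the second, $h_1$ is $1$-valid and tight since $2d_u\le h_1(u)\le4d_u=4N_1(u)$. Assume that $h_{j-1}$ is $(j-1)$-valid and tight. Below, $G_x$ and $N_j(u,x)$ refer to $h_{j-1}$.

\emph{Tightness.} If $u$ is raised to $2x$, then $N_j(u)\ge N_j(u,x)>x^j/(16\,j!)$. Hence $2x\le32jN_j(u)^{1/j}$.

\emph{Validity.} Raising levels only shrinks the graphs $G_x$. So it suffices to show that $N_j(u,x)\le\frac12x^j/j!$ for every scale $x\ge h_j(u)$. If $x\le4^\ell d_u$, this holds because $x$ was tested and found light. Let $x>4^\ell d_u$. Given a $j$-piece at $u$ in $G_x$, take a spanning tree and delete an edge $uw$ from it. This leaves an $a$-piece at $u$ and a $b$-piece at $w$, both in $G_x$, with $a+b=j-1$ and $a,b\ge0$. By $(j-1)$-validity,
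\[
N_j(u,x)\le d_u\sum_{a+b=j-1}\frac{x^a}{a!}\,\frac{x^b}{b!}=\frac{d_u\,j\,2^{j-1}}{x}\cdot\frac{x^j}{j!}\le\frac12\cdot\frac{x^j}{j!}.\qedhere
\]
\end{proof}

The preprocessing ends by computing $Z=\sum_vh(v)^s$ and preparing the distribution $h(v)^s/Z$. The numbers $r_j,g_j,C_j$ are computed once, in time $O(k^2)=O(kn)$.

\subsection{The sampling phase}\label{sec:samp}
A \emph{trial} draws $v$ with probability $h(v)^s/Z$ and calls $\Draw(v,s,h(v))$. It returns the resulting set $S$ if $v$ maximizes $(h(u),u)$ lexicographically over $u\in S$, and fails otherwise. We repeat trials until one succeeds.

The levels depend only on pieces of size at most $\ell$, while $Z$ must be compared with the number of graphlets. The next lemma makes this comparison. When $j$ divides $s$, it follows by taking unions of $s/j$ pieces. An entropy argument handles the remainder.

\begin{lemma}\label{lem:growth}
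For all $u\in V$ and $j\in[s]$ we have $\bigl(jN_j(u)^{1/j}\bigr)^s\le(4es)^sN_s(u)$.
\end{lemma}
\begin{proof}
For a piece $A$ at $u$, let $A_0=\{u\}$, and obtain $A_{i+1}$ by adding to $A_i$ the smallest vertex of $A\setminus A_i$ that has a neighbor in $A_i$. For $t\le i$ we have $(A_i)_t=A_t$, so the set $A_i$ determines $A_t$.

Let $A$ be a uniform $j$-piece at $u$, and let $H_i$ be the entropy of $A_i$. Thus $H_0=0$ and $H_j=H:=\log N_j(u)$, and for $t\le i$ the entropy of $A_i$ given $A_t$ is $H_i-H_t$. Extend the sequence by $H_{i+j}=H_i+H$. Write $s=qj+r$ with $0\le r<j$. Since $\sum_{t=0}^{j-1}(H_{t+r}-H_t)=rH$, some $t<j$ has $H_{t+r}-H_t\ge rH/j$. Let $t'=\min\{t+r,j\}$ and $t''=t+r-t'$.

Draw independent copies $A^1,\dots,A^q$ of $A$. Then draw $B$ from the law of $A_{t'}$ conditioned on $A_t=A^1_t$. Finally, draw an independent copy $C$ of $A_{t''}$. The tuple $(A^1,\dots,A^q,B,C)$ has entropy
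\[
qH+(H_{t'}-H_t)+H_{t''}=qH+H_{t+r}-H_t\ge sH/j,
\]
so it takes at least $N_j(u)^{s/j}$ values.

The union of the tuple is connected and consists of $u$ and at most $qj+(t'-t)+t''=s$ other vertices. It is therefore contained in an $s$-piece at $u$. A given $s$-piece contains at most $\binom sj^q\,2^s\,2^s\le(4es/j)^s$ such tuples. Hence $N_j(u)^{s/j}\le(4es/j)^sN_s(u)$.
\end{proof}

\begin{lemma}\label{lem:sample}
If $h$ is $\ell$-valid and tight, the sampling phase returns a uniform graphlet in expected time $2^{O(k)}(k/\ell)^k$.
\end{lemma}
\begin{proof}
Each graphlet has exactly one maximizer $v$, and lies in $G_{h(v)}$. By Lemma~\ref{lem:draw}, a trial returns it with probability $\frac{h(v)^s}{Z}\cdot\frac{r_s}{h(v)^s}=\frac{r_s}{Z}$. So the output is uniform, and the expected number of trials is $Z/(r_sN)$. By tightness and Lemma~\ref{lem:growth},
\[
Z\le(128es)^s\sum_vN_s(v)=(128es)^s\,kN.
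\]
We claim that $r_j\ge81j^2(\ell/729)^j$ for all $j>\ell/3$. If $j\le\ell$, then $r_j=j!\ge(j/3)^j\ge(\ell/9)^j$, and the claim follows from $81^j\ge81j^2$. If $j>\ell$, every balanced pair has $a,b\ge j/3>\ell/3$, so by induction
\[
r_j\ge j^{-2}\cdot81^2(j/3)^4(\ell/729)^j=81j^2(\ell/729)^j.
\]
Thus $Z/(r_sN)\le2^{O(k)}(k/\ell)^k$. Each trial takes expected time $2^{O(k)}$, and Wald's identity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:levels} runs at most $2\ell^2n\le2n^3$ tests. By Lemma~\ref{lem:levels}, the bound~\eqref{eq:test} applies to each test as long as no earlier round contains a wrong answer. So, for $K=\Theta(\log n)$, with high probability $h$ is $\ell$-valid and tight. The preprocessing time is $O(kn+2^{c\ell}n\log n)$ for a constant $c$. Choose $\ell=\min\{s,\lceil\frac1c\log P\rceil\}$. Then $2^{c\ell}=O(P)$, and $\ell=\Omega(\log P)$ since $\log P\le 2k$. Now apply Lemma~\ref{lem:sample}.
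\end{proof}

\section{Epsilon-uniform graphlet sampling}
To prove Theorem~\ref{thm:eps} we run the same algorithm with $K$ independent of $n$. Some answers will now be wrong, and a wrong answer can corrupt later tests at other vertices. We show that a sample is unlikely to be affected.

\subsection{Locality of the recursion}
A call to \Draw\ or \Glue\ \emph{visits} its first argument and all vertices returned by its neighbor queries. It reads the levels of visited vertices only, and its output consists of visited vertices.

\begin{lemma}\label{lem:local}
There are nonnegative $V\times V$ matrices $M_j$, depending only on $G$ and with row sums at most $2^{O(j\log2j)}$, such that every call $\Draw(u,j,x)$ or $\Glue(u,j,x)$ that satisfies the hypotheses of Lemma~\ref{lem:draw} visits $w$ with probability at most $M_j(u,w)$.
\end{lemma}
\begin{proof}
Let $M_1$ be the identity plus the transition matrix of the simple random walk on $G$. This works since $x\ge d_u$. For $j\ge2$ let $M_j=40C_j\sum M_aM_b$, where the sum is over the balanced pairs. All diagonal entries are at least $1$. By induction, \Glue\ visits $w$ with probability at most
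\[
\sum_{(a,b)}\Bigl(M_a(u,w)+\sum_{z}M_a(u,z)M_b(z,w)\Bigr)\le2\sum_{(a,b)}(M_aM_b)(u,w).
\]
\Draw\ makes at most $20C_j$ calls to \Glue\ in expectation, so Wald's identity gives the bound $M_j(u,w)$.

The largest row sum $\rho_j$ of $M_j$ satisfies $\rho_1=2$ and $\rho_j\le2^{O(j)}\max_{(a,b)}\rho_a\rho_b$. This recursion has depth $O(\log2j)$, and the sizes at each depth sum to at most $j$. The bound on $\rho_j$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
\paragraph{Coupling the preprocessing.}
Give every triple $(u,j,x)$ its own random string. Next to the real run of Algorithm~\ref{alg:levels}, consider an \emph{ideal} run that uses the same strings, but in which an oracle corrects every wrong answer. By Lemma~\ref{lem:levels}, its levels $h_j^*$ are always $j$-valid and tight. Let
\[
D_j=\{u:h_j(u)\ne h_j^*(u)\},\qquad \eta_j=\max_u\Pr(u\in D_j),
\]
so that $\eta_1=0$. If $u\in D_j$, then $u\in D_{j-1}$, or an ideal test of $u$ in round $j$ was corrected, or one of the at most $8\ell KC_j$ calls to \Glue\ made by these tests visited $D_{j-1}$. The strings of round $j$ are independent of the earlier rounds, and $M_j$ is not random. So~\eqref{eq:test} and Lemma~\ref{lem:local} give
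\[
\eta_j\le(1+8\ell KC_j\rho_j)\,\eta_{j-1}+2\ell e^{-K/8}.
\]
Using $K^\ell\le\ell!\,16^\ell e^{K/16}$, we obtain
\begin{equation}\label{eq:eta}
\eta_\ell\le2^{O(\ell^3)}K^\ell e^{-K/8}\le2^{O(\ell^3)}e^{-K/16}.
\end{equation}

\paragraph{Coupling the trials.}
Fix both runs, and let $D=D_\ell$ and $\pi(v)=d_v^s/\sum_wd_w^s$. Under any level function, a trial starts at $v$ with probability at most $4^{\ell s}\pi(v)$. The real and the ideal starting distributions are proportional outside $D$. They can therefore be coupled to agree except with probability $4^{\ell s}\pi(D)$. From a common start, the two trials coincide unless the ideal one visits $D$. So they diverge with probability at most
\[
\xi=4^{\ell s}\Bigl(\pi(D)+\sum_v\pi(v)\sum_{w\in D}M_s(v,w)\Bigr),\qquad\text{where}\qquad\E\,\xi\le4^{\ell s}(1+\rho_s)\,\eta_\ell .
\]
Let $T=2^{O(k)}(k/\ell)^k$ be the bound of Lemma~\ref{lem:sample}. The ideal sampling phase makes at most $T$ trials in expectation, so the two sampling phases diverge with probability at most $T\xi$. By~\eqref{eq:eta}, some
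\[
K=O\bigl(\ell^3+k\ell+k\log k+\log\tfrac1\eps\bigr)
\]
gives $\E[T\xi]\le\eps^2/2$. By Markov's inequality, $T\xi\le\eps/2$ with probability at least $1-\eps$. Assume that this holds.

\paragraph{The algorithm.}
We stop the real sampling phase after $2T/\eps$ steps, and in that case return a fixed graphlet, found beforehand by a truncated graph search. The ideal phase exceeds this limit with probability at most $\eps/2$. Hence the real output differs from the ideal, uniform one with probability at most $\eps$. The expected time is $O(T+\frac\eps2\cdot\frac{2T}\eps)=O(T)$.

The preprocessing takes time $O(2^{c'\ell}\,k\log k\cdot n\log\frac1\eps)$ for a constant $c'$. Since $P\ge k^2$, we have $k\log k=O(P^{3/4})$. The choice $\ell=\min\{s,\lceil\frac1{4c'}\log P\rceil\}$ proves Theorem~\ref{thm:eps}.

\section{Lower bounds}\label{sec:lb}
Take a \emph{base graph} $B$ with oriented edges, an integer $L$, and a \emph{voltage} $z_e\in\mathbb Z_L$ for each edge $e$. The \emph{lift} has vertex set $V(B)\times\mathbb Z_L$, and joins $(u,i)$ to $(v,i+z_{uv})$ for each oriented edge $uv$ and each $i$. We say that $(u,i)$ lies \emph{above} $u$. Adjacency lists are ordered as in $B$, and isolated vertices are added to reach $n$ vertices. If all voltages are zero, the lift consists of $L$ disjoint copies of $B$. Any query to a lift can be answered by reading at most one voltage. So we may assume that the algorithm knows $B$ and reads voltages directly.

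\subsection{Proof of part 1 of Theorem~\ref{thm:lb}}
Let $L=2$, and let $B$ consist of $R=\lfloor n/(2k-2)\rfloor\ge5$ disjoint cliques of order $k-1$. It has $M=\Omega(kn)$ edges. Give voltage $1$ to one uniformly random edge, and $0$ to the others. As $k-1\ge3$, the lift of the clique containing that edge is connected, and it holds all the graphlets.

With probability at least $\frac23(1-\eps-\frac14)>0.49$, the algorithm outputs a graphlet within $Q+4T$ queries. Now fix its random bits. Until it reads the special edge, it behaves as on the zero lift. So, within $Q+4T$ queries, it reads that edge with probability at most $(Q+4T)/M$, and it outputs a graphlet without reading it with probability at most $1/R$. Thus $Q+4T\ge0.29M$.

\subsection{Hidden sites}
For the other parts we hide many small regions that are rich in graphlets. A \emph{planted instance} is a random lift defined by $R$ \emph{sites} $(V_i,E_i)$, where the sets $V_i\subseteq V(B)$ are pairwise disjoint, and so are the sets $E_i\subseteq E(B)$. Each site is \emph{active} independently with probability $\theta\le\frac1{10}$. Each edge of an active site receives, independently with probability $p$, a uniformly random voltage. All other voltages are zero. In our instances every lift has a graphlet.

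The sampling phase \emph{touches} site $i$ if it reads a voltage in $E_i$ or outputs a vertex above $V_i$. Given the state and the input, let $\tau_i$ be the probability of this event. We use two facts. First, $\tau_i$ does not depend on the voltages in $E_i$. Second, if the state is good then $\sum_i\tau_i\le T$.

\begin{lemma}\label{lem:hidden}
Consider planted instances with $n\to\infty$, and a $(Q,T,\eps)$-sampler. Let $q=\lceil2Q/R\rceil$ and $\gamma=(1-p+p/L)^q$. Suppose that, for some $\beta=\beta(n)>0$:
\begin{enumerate}[nosep,label=\textnormal{(\alph*)}]
\item $q\le|E_i|$ for all $i$, and $\theta\gamma R\to\infty$;
\item with probability $1-o(1)$, the active sites $i$ can be given disjoint families $\cO_i$ of at least $\beta N$ graphlets each, such that every graphlet in $\cO_i$ has a vertex above $V_i$;
\item $\eps\le\beta\theta\gamma R/100$.
\end{enumerate}
Then $T\ge\beta R/24$ for all large $n$.
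\end{lemma}
\begin{proof}
After the preprocessing, consider the sites in which at most $q$ voltages were read. There are at least $R/2$ of them. In each, reveal further voltages in a fixed order until exactly $q$ are known, and call the site \emph{blank} if all $q$ are zero. With probability $1-o(1)$ at most $R/6$ sites are active, and then at least $R/3$ sites are blank and inactive.

The \emph{transcript} consists of the random bits of the preprocessing and the known voltages. It determines the state $\sigma$ and the blank sites. Given the transcript, the sites are independent, and each blank site is active with the same probability
\[
\theta'=\frac{\theta\gamma}{1-\theta+\theta\gamma}\in[\theta\gamma,\theta].
\]
Let $X$ denote the input together with its set of active sites. Obtain $X^+$ from $X$ by choosing a uniform inactive blank site $I$, making it active, and drawing its unrevealed voltages accordingly. (Such a site exists except with probability $o(1)$.) Both inputs have the same transcript. Given the transcript and $X^+$, the site $I$ is uniform among the active blank sites of $X^+$.

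Given a transcript with $b\ge R/3$ blank sites, the laws of $X$ and $X^+$ differ only through the number of active blank sites, which is $\mathrm{Bin}(b,\theta')$ for $X$ and one more for $X^+$. By unimodality, the total variation distance between these two laws is at most the largest point mass of the binomial, which is $o(1)$ by (a). Hence each of the following events has probability at least $\frac23-o(1)$:
\begin{itemize}[nosep]
\item $\cA$: $\sigma$ is good for $X$, and $X$ has at least $R/3$ inactive blank sites;
\item $\cA^+$: $\sigma$ is good for $X^+$, the families in (b) exist for $X^+$, and $X^+$ has at least $\theta\gamma R/4$ active blank sites.
\end{itemize}

The value $\tau_I$ is the same for $X$ and $X^+$. Under $\cA$, at most $2T/\beta$ sites of $X$ have $\tau_i\ge\beta/2$. Thus
\[
\Pr(\cA,\ \tau_I\ge\beta/2)\le\frac{6T}{\beta R}.
\]
Under $\cA^+$, if an active site has $\tau_i<\beta/2$, then the output lies in $\cO_i$ with probability less than $\beta/2$, whereas $\cO_i$ has uniform measure at least $\beta$. By $\eps$-uniformity there are at most $2\eps/\beta$ such sites. Thus, by (c),
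\[
\Pr(\cA^+,\ \tau_I<\beta/2)\le\frac{8\eps}{\beta\theta\gamma R}\le0.08 .
\]
Therefore $\frac13-o(1)\le\Pr(\cA\cap\cA^+)\le\frac{6T}{\beta R}+0.08$, and the claim follows.
\end{proof}

\subsection{Proof of part 2 of Theorem~\ref{thm:lb}}
Let $\Lambda=\log\min\{n,\frac1\eps\}$, and set
\[
\ell=\lceil\log P\rceil,\qquad p=\frac1{100Pk^2},\qquad\kappa=2^{-24k},\qquad\theta=\frac2\kappa\Bigl(\frac{11\ell}k\Bigr)^k.
\]
If $\theta>32^{-k}\kappa/2$, then $(k/\ell)^k\le2^{O(k)}$ and there is nothing to prove. So assume $\theta\le32^{-k}\kappa/2$. In particular, $\theta\le\frac1{10}$ and $\ell<k$.

Let $L=k$ and $d=\lfloor n/(k(\ell+1))\rfloor$. The base graph has layers $Y_0,\dots,Y_\ell$ of $d$ vertices each, with all edges from $Y_i$ to $Y_{i+1}$. Each $v\in Y_0$, together with its $d$ edges, is a site, so $R=d$. A vertex above an active site has a few neighbors in every copy of the base graph. These are hard to notice, but they let a graphlet spread over many copies. We verify the hypotheses of Lemma~\ref{lem:hidden} with $\beta=1/(4\theta d)$.

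\paragraph{Conditions (a) and (c).}
For large $n$ we have $n/d\le2k^2$, so $q\le5Pk^2\Lambda\le d$. Hence
\[
\gamma\ge(1-p)^q\ge4^{-pq}\ge2^{-\Lambda/10}=\max\{1/n,\eps\}^{1/10}.
\]
This gives (a). Condition (c) reads $\eps\le\gamma/400$, and holds because $\eps^{9/10}\le10^{-2.7}<1/400$.

\paragraph{Condition (b).}
Call a vertex of the lift \emph{active} if it lies above an active site. By Hoeffding's inequality and a union bound, the following holds with probability $1-o(1)$. The number of active sites is $a=(1+o(1))\theta d$. Moreover, for every active site $v$ and every $i\in\mathbb Z_k$, the number of edges at $v$ with voltage $i$ is within $d^{2/3}$ of its mean, and so at least $pd/(2k)$. Assume this. Let $\cO_v$ be the family of graphlets that have exactly one active vertex, which lies above $v$. We make four estimates.

\emph{Each $\cO_v$ is large.} Write $s=s_1+\dots+s_t$, where $s_i\in[\ell]$ and $t=\lceil s/\ell\rceil\le\min\{k-1,2k/\ell\}$. For each $i\in[t]$, choose a path through $Y_1\times\{i\},\dots,Y_{s_i}\times\{i\}$ that starts at a neighbor of $(v,0)$. These paths and $(v,0)$ form a graphlet in $\cO_v$, and different choices give different graphlets. Since $2k/p\le200P^4\le2^{12\ell}$,
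\[
|\cO_v|\ge\Bigl(\frac p{2k}\Bigr)^td^{s}\ge\kappa\,d^{k-1},\qquad\text{and so}\qquad\sum_v|\cO_v|\ge\tfrac12\kappa\theta d^k .
\]

\emph{The $\cO_v$ have nearly equal sizes.} By the symmetry of $Y_1$, $|\cO_v|$ depends only on $a$ and on how many edges at $v$ carry each voltage. Changing one voltage changes $|\cO_v|$ by at most $k^2n^{k-2}$. So any two of these sizes differ by at most $2kd^{2/3}\cdot k^2n^{k-2}=o(d^{k-1})$.

\emph{Few graphlets have no active vertex.} Such a graphlet lies in one of the $k$ sets $V(B)\times\{i\}$. Their number is at most
\[
k\binom{2\ell d}{k}\le\Bigl(\frac{11\ell}{k}\Bigr)^kd^k=\tfrac12\kappa\theta d^k.
\]

\emph{Few graphlets have two or more active vertices.} Root a spanning tree at one active vertex, and mark another. There are at most $4^k$ rooted plane trees on $k$ nodes, $k$ choices for the marked node, and $ka$ images for the root. Given the image of its parent, the marked node has at most $a$ images, and any other node has at most $2d$. As $a\le2\theta d$, the total is at most
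\[
4^kk^2a^2(2d)^{k-2}\le32^k\theta^2d^k\le\tfrac12\kappa\theta d^k.
\]

It follows that $\sum_v|\cO_v|\ge N/3$, and that each $|\cO_v|$ is at least $(1-o(1))N/(3a)\ge\beta N$. This is (b). Lemma~\ref{lem:hidden} now gives $T\ge1/(96\theta)\ge2^{-O(k)}(k/\log P)^k$.

\subsection{Proof of part 3 of Theorem~\ref{thm:lb}}
Let $L=k$, and let $B$ consist of $R$ disjoint cliques of order $d$, each of which is a site. The lift of a site has at most $\binom{kd}k\le(ed)^k$ graphlets. If its voltages are zero, it has at most $k(ed/k)^k$.

Let $W$ be the number of induced $k$-vertex paths in the lift of a site whose vertices lie above distinct base vertices. Every sequence of $k$ distinct base vertices lifts to $k$ paths. Under uniform voltages, each of them is induced with probability $(1-1/k)^{\binom{k-1}2}\ge2^{-k}$. Each path arises twice, so $\E W\ge2(d/4)^k$ for large $d$. Changing one voltage changes $W$ by at most $k^2(kd)^{k-2}$. By the bounded differences inequality~\cite{M89}, there is $c_k>0$ with
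\begin{equation}\label{eq:W}
\Pr\bigl(W<(d/4)^k\bigr)\le2^{-c_kd^2}.
\end{equation}

\paragraph{The case $Q=o(n\sqrt{\log n})$.}
Let $d=\lceil\sqrt{2\log n/c_k}\,\rceil$, $R=\lfloor n/(kd)\rfloor$, $p=1$ and $\theta=k^{-k}$. Then $q=o(\log n)$ and $\gamma=k^{-q}=n^{-o(1)}$, so condition (a) of Lemma~\ref{lem:hidden} holds. Condition (c) is trivial. By~\eqref{eq:W} and a union bound, with probability $1-o(1)$ every active site holds at least $(d/4)^k$ graphlets. Also with probability $1-o(1)$, at most $2\theta R$ sites are active, and then $N\le(k+2)R(ed/k)^k$. Thus (b) holds with $\beta R=(k/4e)^k/(k+2)$, and $T\ge2^{-O(k)}k^k$.

\paragraph{The case $Q=o(n^2)$ without failures.}
Let $R=k^k$ and $d=\lfloor n/(kR)\rfloor$. There are finitely many inputs, so we can fix random bits for which the preprocessing leaves a good state on all of them. Run it on the zero lift. Some site $i$ has $\tau_i\le T/R$. Give this site voltages with $W\ge2(d/4)^k$, and then reset to zero those that the preprocessing has read. This lowers $W$ by at most $Qk^2(kd)^{k-2}=o(d^k)$.

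On the new input the preprocessing leaves the same state, this state is good, and $\tau_i$ is unchanged. Site $i$ now holds at least $(d/4)^k$ graphlets, out of at most $(k+1)(ed)^k$. By exactness, $T/R\ge\tau_i\ge(4e)^{-k}/(k+1)$. This completes the proof of Theorem~\ref{thm:lb}.

\section{Conclusions}
Exact graphlet sampling needs only $\Theta(kn)$ preprocessing. Further preprocessing reduces the time per sample from $k^{(1+o(1))k}$ to $2^{O(k)}$, along a curve that we have determined up to $2^{O(k)}$ factors. We have not tried to optimize the constants in these factors, and they are large. Our lower bounds count queries, so they do not apply to algorithms that read all of $G$. We do not know whether $2^{O(k)}$ time per sample is possible after $\poly(k)(n+m)$ preprocessing, or after a $2^{O(k)}(n+m)$ preprocessing that never fails.

\appendix
\section{Proofs of the corollaries}\label{apx:cor}
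\begin{proof}[Proof of Corollary~\ref{cor:stream}]
The preprocessing of Theorem~\ref{thm:deg} needs only the degrees and the components. One pass with $n$ counters and a union--find structure gives both. A successful trial of Algorithm~\ref{alg:deg} makes $k-1$ forward moves. Each takes one pass, in which the $i$-th neighbor of a vertex is the $i$-th one to appear. One more pass collects the edges of $G[S]$. A trial uses $O(k^2)$ words, so $\Omega(M/k^2)$ trials can run in parallel, and each succeeds with probability at least $1/(k(4s)^s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Run the preprocessing of Section~\ref{sec:pre} with $\ell=s$ and $K=\Theta(\log n)$, and condition on its success. By the proof of Lemma~\ref{lem:sample}, a trial succeeds with probability exactly $Nr_s/Z\ge2^{-O(k)}$, where $r_s/Z$ is known. By a Chernoff bound, $2^{O(k)}\eps^{-2}\log n$ trials estimate this probability within a factor $1\pm\eps$ with high probability. Each trial takes expected time $2^{O(k)}$.
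\end{proof}

\end{document}
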